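# No nontrivial sum of algebraic knots is concordant to an L-space knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfieri proved that the L-space pretzel knots $P(-2,3,q)$, $q\ge 7$, are not concordant to sums of algebraic knots. We extend this to all L-space knots. If an L-space knot is concordant to a connected sum of algebraic knots, then the sum has exactly one term, and that term has the same Alexander polynomial as the L-space knot. This answers a question of Livingston. We also show that the knots $P(-2,3,q)$ form a basis of a $\mathbb Z^\infty$ summand of the topological concordance group modulo algebraic knots.

## 1. Introduction

An *algebraic knot* is the link of a singular point of an irreducible plane curve germ; in particular, it is nontrivial. An *L-space knot* is a knot with a positive L-space surgery. Concordance is smooth unless stated otherwise.

### Previous results

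- Alfieri [Al, Theorem 1.1] proved that $P(-2,3,q)$, for $q\geq 7$ odd, is not concordant to a sum of algebraic knots.
- Wang [Wa] found infinitely many L-space iterated torus knots that are linearly independent modulo algebraic knots.
- Borodzik and Teragaito [BT] found infinitely many hyperbolic L-space knots that are not smoothly concordant to any linear combination of algebraic knots. They note that their methods do not decide whether these knots generate a $\mathbb Z^\infty$ summand modulo algebraic knots.
- Following examples of Zemke [Ze], Livingston [Liv] proved that no sum of two or more positive *torus* knots is concordant to an L-space knot. Allen [All] and Guyer–Sachen [GS] treated certain combinations of torus knots with both signs.

Livingston noted that he could not obtain a general result for algebraic knots, and ended [Liv] with the question: *Can a nontrivial connected sum of algebraic knots be concordant to an L-space knot?*

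### New results

**Theorem A.** *Let $J$ be an L-space knot and let $K_1,\dots,K_k$, $k\ge1$, be algebraic knots. If $J$ is concordant to $K_1\#\cdots\#K_k$, then $k=1$ and $\Delta_J=\Delta_{K_1}$.*

The proof uses only that the two knots have the same invariants $V_s$ and the same signature jumps.

The *formal semigroup* $S_J$ of an L-space knot is defined by $\Delta_J(t)=(1-t)\sum_{s\in S_J}t^s$.

**Corollary.** *If $S_J$ is not the semigroup of a plane branch, then $J$ is not concordant to any sum of algebraic knots.*

For $J=P(-2,3,q)$ with $q\ge7$ we have $3\in S_J$ and $6\notin S_J$, so this contains Alfieri's theorem. It applies to every L-space knot whose formal semigroup is not closed under addition. That includes all but two of the hyperbolic L-space knots in the SnapPy census [BK, Te]. It also applies to the Baker–Kegel knots [BK] with semigroups $\langle 4,4n+2,4n+5\rangle$, whose Alexander polynomials are products of cyclotomic polynomials.

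For the pretzel knots themselves, a short separate argument allows summands of both signs and works topologically.

**Theorem B.** *Let $\mathcal C$ be the smooth or the topological concordance group, and let $\mathcal A$ be the subgroup generated by algebraic knots. The knots $P(-2,3,q)$, $q\ge 7$ odd, form a basis of a free direct summand of $\mathcal C/\mathcal A$.*

Theorem A does not allow mirrored summands, so it does not settle Allen's conjecture [All] on linear combinations of torus knots.

### Method

Livingston's proof shows that the signature jumps of torus knots at $e^{2\pi i/d}$ never cancel. For algebraic knots they can: the trefoil and its $(5,31)$-cable have opposite jumps at $e^{2\pi i/6}$.

In §3 we use his idea to confine all cancellation to the roots of an explicit polynomial $Q$ with nonnegative coefficients. In §4 we show that $\Delta_J$ changes sign on the unit circle close to $1$. This forces the total genus of all summands but one to be small. In §5 we use that bound and $Q$ to build an antipalindromic polynomial in which two opposite coefficients have positive sum, a contradiction.

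## 2. Background

### 2.1. Counting functions

Let $J$ be an L-space knot of genus $g$. By [OS], $\Delta_J$ has degree $2g$ and coefficients in $\{0,\pm1\}$. Moreover $0\in S_J\subset\mathbb Z_{\ge0}$, and $s\in S_J$ if and only if $2g-1-s\notin S_J$. Put
$$R_J(n)=\#\{s\in S_J: s<n\}.$$
The function $R=R_J$ has increments in $\{0,1\}$ and satisfies
$$R(n)=0\ \ (n\le0),\qquad R(1)=1,\qquad R(2g-n)=R(n)+g-n. \tag{1}$$
These properties are preserved, with genera adding, by the infimal convolution
$$(R\diamond R')(n)=\min_{h\in\mathbb Z}\big(R(n-h)+R'(h)\big).$$

Algebraic knots are L-space knots [He], and their formal semigroups are the semigroups of the singularities. We use two further published results.

**(V)** ([BL]; see also [BLZ, Proposition 4.6].) For L-space knots $K_i$ of total genus $g$ and for $s\ge0$,
$$V_s(K_1\#\cdots\#K_k)=(R_{K_1}\diamond\cdots\diamond R_{K_k})(g-s).$$
Here the $V_s$ are Rasmussen's concordance invariants [Ra].

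**(M)** ([BN, §5].) Suppose an algebraic knot $K$ has multiplicity sequence $m_1\ge\dots\ge m_n\ge2$. Then $2g(K)=\sum m_i(m_i-1)$ and
$$R_K=R_{T(m_1,m_1+1)}\diamond\cdots\diamond R_{T(m_n,m_n+1)}.$$

### 2.2. Algebraic knots

The following facts are classical [EN, Wall]. An algebraic knot $K$ is an iterated cable of the unknot. Its *stages* are coprime pairs $(p_1,q_1),\dots,(p_r,q_r)$ with $p_i\ge2$, $q_1>p_1$ and $q_{i+1}>p_iq_ip_{i+1}$. Put
$$w_i=p_{i+1}\cdots p_r,\qquad a=p_1\cdots p_r,\qquad b_i=w_iq_i,\qquad N(K)=p_rq_r=p_rb_r .$$
Then $b_1>a$ and $b_{i+1}>p_ib_i$. The multiplicity $a$ is the largest term of the multiplicity sequence, and
$$S_K=\langle a,b_1,\dots,b_r\rangle,\qquad \Delta_K(t)=\prod_i\Delta_{T(p_i,q_i)}(t^{w_i}),$$
$$2g(K)=\sum_i(p_i-1)b_i-a+1. \tag{2}$$
The factor $\Delta_{T(p_i,q_i)}(t^{w_i})$ of stage $i$ divides
$$1+t^{b_i}+\dots+t^{(p_i-1)b_i}. \tag{3}$$
So its roots are simple, and they are roots of unity of order at most $p_ib_i\le N(K)$.

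Call stage $i$ **deep** if $w_i\ge5$. The last stage has $w_r=1$ and is never deep. Set
$$\delta(K)=\sum_{i\text{ deep}}(p_i-1)b_i .$$

**Lemma 1.** *We have $N(K)-2g(K)\ge 2a$. If $K$ has a deep stage, then*
$$a\ge10,\qquad N(K)\ge a(a+5),\qquad 2g(K)\ge5\delta(K)+55\ge130.$$

*Proof.* By (2),
$$N(K)-2g(K)=a-1+b_1+\sum_{i<r}(b_{i+1}-p_ib_i)\ge 2a.$$

Suppose the deep stages are $1,\dots,e$, where $1\le e<r$. Then $a=p_1w_1\ge10$ and $b_1\ge a+w_1\ge a+5$. Iterating $b_{i+1}>p_ib_i$ gives $N(K)\ge ab_1\geq a(a+5)$.

Write $\delta=\delta(K)$. Then $15\le b_1\le\delta<b_{e+1}-b_1$, and
$$\sum_{i>e}(p_i-1)b_i\ge(w_e-1)b_{e+1}\ge4(\delta+b_1+1).$$
Hence $2g(K)\ge5\delta+4b_1-a+5\ge5\delta+3a+25\ge5\delta+55$. ∎

### 2.3. Signature jumps

Let $j_K(x)$ be half the jump of the Levine–Tristram signature of $K$ at $e^{2\pi ix}$. We use the following standard facts; see [Lit] and [Liv, §§1–2].

- $j_K(x)$ is additive and is a topological concordance invariant.
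- $|j_K(x)|$ is at most the multiplicity of $e^{2\pi ix}$ as a root of $\Delta_K$, and has the same parity as that multiplicity.
- For an algebraic knot, $j_K(x)=\sum_i j_{T(p_i,q_i)}(w_ix)$.
- For $0<x<1$, the jump $j_{T(p,q)}(x)$ is $+1$ if $x=u/p+v/q$ for some integers $0<u<p$, $0<v<q$. It is $-1$ if $1+x$ has this form, and $0$ otherwise. In particular it is nonzero exactly at the roots of $\Delta_{T(p,q)}$.

## 3. Consequences of the signature

Throughout §§3–5, assume that the L-space knot $J$ is concordant to $K_1\#\cdots\#K_k$, with each $K_i$ algebraic. By (V) and (1), the genus of either knot is the least $s$ with $V_s=0$. Therefore
$$g:=g(J)=\sum g(K_i),\qquad R_J=R_{K_1}\diamond\cdots\diamond R_{K_k}. \tag{4}$$

Order the summands so that $N:=N(K_1)$ is the largest of the $N(K_i)$. Let $Q(t)$ be the product of the polynomials (3) over all deep stages of all summands. It is monic and palindromic, has nonnegative coefficients, and has degree $\sum\delta(K_i)$. Finally, define the real function
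$$f(\theta)=e^{-ig\theta}\Delta_J(e^{i\theta}).$$

**Lemma 2.**

(a) *Every root of $\Delta_{K_1}$ is a root of $Q\Delta_J$.*

(b) *If no summand has a deep stage, then $k=1$.*

(c) *$f(\theta)\ge0$ for $0\le\theta\le2\pi/N$.*

*Proof.* Suppose that $j_{T(p,q)}(w/d)=+1$ for positive integers $w,d$. Then the fractional part of $w/d$ is a sum $u'/p'+v'/q'$ of positive reduced fractions, with $p',q'\geq2$ coprime. This sum has reduced numerator $u'q'+v'p'\ge5$, so $w\ge5$. Thus a stage that is not deep contributes $-1$ to the jump at $1/d$ if the cyclotomic polynomial $\Phi_d$ divides its factor, and contributes $0$ otherwise.

Consequently, if $\Phi_d\nmid Q$, then $-j_J(1/d)$ is the exponent of $\Phi_d$ in $\prod\Delta_{K_i}$. So $\Phi_d$ divides $\Delta_J$ to at least that power. This proves (a).

If $Q=1$, comparing degrees gives $\Delta_J=\prod\Delta_{K_i}=1-kt+\cdots$, so $k=1$. This proves (b), exactly as in [Liv].

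No $\Delta_{K_i}$ has a root $e^{2\pi ix}$ with $0<x<1/N$. Hence $j_J$ vanishes on that interval, and all zeros of $f$ in $(0,2\pi/N)$ have even order. Since $f(0)=1$, (c) follows. ∎

## 4. An early sign change

List all terms of the multiplicity sequences of all the summands as $m_1,\dots,m_n\geq 2$. Put
$$M=\max m_i,\qquad \kappa=\max(0,\,M/3-9),\qquad T=2g+\kappa .$$

**Proposition 3.** *Suppose that $T\ge15M$, and that $T\ge17M$ if $M\ge12$. Then $f(2\pi/T)<0$.*

*Proof.* Put $\theta=2\pi/T$, $\mu=M/T$ and $\eta=\theta M/2=\pi\mu$. Extend $R=R_J$ linearly between integers. Its distributional second derivative $R''$ is a signed measure on $[0,2g]$, symmetric about $g$, whose masses are the coefficients of $\Delta_J$.

For a piecewise linear function $\rho$ that agrees with $R$ outside $[0,2g]$, and a $C^2$ function $U$, write
$$\langle\rho,U\rangle=\int U(\theta(g-x))\,\rho''(dx).$$
Thus $f(\theta)=\langle R,\cos\rangle$. Integrating by parts twice shows that
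$$\rho_1\le\rho_2\text{ and }U\text{ convex}\ \Longrightarrow\ \langle\rho_1,U\rangle\le\langle\rho_2,U\rangle. \tag{5}$$

**Step 1: bounds for $R$.** For $1\le\nu\le m-1$, consider $R_{T(m,m+1)}$ on the interval $[(\nu-1)m,\nu m]$. It rises with slope $1$ for $\nu$ units and is then constant. Call this piece of graph a *block*, of length $m$ and mean slope $\nu/m$.

Concatenate the blocks of all the $m_i$ in order of nondecreasing mean slope. This defines a function $\rho^+$ on $[0,2g]$. Replace each block by its chord to obtain $\rho^-$. Extend both by $R$ outside $[0,2g]$.

By (4) and (M), $R$ is the infimal convolution of the functions $R_{T(m_i,m_i+1)}$. At each integer, $\rho^+$ is one of the sums over which this minimum is taken. The function $\rho^-$ is the infimal convolution of their convex minorants. Therefore
$$\rho^-\le R\le\rho^+ .$$

The probability measure $(\rho^-)''$ is the law of $\sum m_i\lfloor m_iu\rfloor$, for $u$ uniform in $(0,1)$. Indeed, this sum is the total length of the blocks of mean slope at most $u$.

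Let $\varphi=2\pi u-\pi$, which is uniform in $(-\pi,\pi)$. Divide $(-\pi,\pi)$ into $m$ equal cells, and let $Y_m$ be the midpoint of the cell containing $\varphi$. Explicitly, $Y_m=\frac{2\pi}{m}\big(\lfloor mu\rfloor-\frac{m-1}2\big)$. The variable
$$Z=\sum_i\frac{m_i^2}{T}\,Y_{m_i}$$
is symmetric, and so $\langle\rho^-,U\rangle=\mathbb E\,U(Z)$.

**Step 2: splitting the cosine.** Define
$$\Theta(y)=\begin{cases}\cos y,&|y|\le\frac\pi2,\\ \frac\pi2-|y|,&|y|\ge\frac\pi2,\end{cases}
\qquad
\Psi(y)=\begin{cases}0,&y\le\frac\pi2,\\ \cos y+y-\frac\pi2,&\frac\pi2\le y\le\pi,\\ y-1-\frac\pi2+\frac12(y-\pi)^2,&y\ge\pi.\end{cases}$$
Both functions are $C^2$, and $\Theta$ is concave. Both $\Psi$ and $\Psi'$ are nonnegative, nondecreasing and convex. On $[-\pi,\pi]$ we have $\cos y=\Theta(y)+\Psi(y)+\Psi(-y)$. Since $\theta g\le\pi$, the symmetry of $R''$ and (5) give
$$f(\theta)\le\langle\rho^-,\Theta\rangle+2\langle\rho^+,\Psi\rangle .$$

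One integration by parts gives $\langle\rho^+,\Psi\rangle=\theta\int(\rho^+)'(x)\,\Psi'(\theta(g-x))\,dx$. On a block $I=[x_0,x_0+m]$ of mean slope $\nu/m$,
$$\int_I(\rho^+)'(x)\,\Psi'(\theta(g-x))\,dx\le\nu\,\Psi'(\theta(g-x_0))\le\frac\nu m\int_I\Psi'(\theta(g-x)+\eta)\,dx .$$
The second inequality uses Jensen's inequality and $\eta\ge\theta m/2$. For $x\geq 2g$ we have $\Psi'(\theta(g-x))=0$. Summing over the blocks therefore gives $\langle\rho^+,\Psi\rangle\le\langle\rho^-,\Psi(\cdot+\eta)\rangle$. Hence
$$f(\theta)\le\mathbb E\big[\Theta(Z)+2\Psi(Z+\eta)\big]. \tag{6}$$

**Step 3: reduction to one multiplicity.** Put $\ell_i=m_i(m_i-1)$, with one exception. If $\kappa>0$, choose one index with $m_i=M$, call it *special*, and put $\ell_i=M(M-1)+\kappa$. Let $\lambda_i=m_i^2/\ell_i$. Then $\sum\ell_i=T$, so
$$Z=\sum_i\frac{\ell_i}T\,\lambda_iY_{m_i}$$
is a convex combination. In (6), bound $\Theta$ by its tangent line at $\varphi$ and use the convexity of $\Psi$. This gives $f(\theta)\le\sum(\ell_i/T)F(m_i,\lambda_i)$, where
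$$F(m,\lambda)=\mathbb E\big[\Theta(\varphi)+\Theta'(\varphi)(\lambda Y_m-\varphi)+2\Psi(\lambda Y_m+\eta)\big].$$
It suffices to prove that $F=F(m_i,\lambda_i)<0$ for every $i$. We drop the index.

Put $c=\frac\pi8-\frac1\pi=0.07438\ldots$ Direct integration gives
$$\mathbb E\,\Theta(\varphi)=-c,\qquad \mathbb E[\varphi\,\Theta'(\varphi)]=c-\tfrac\pi2 . \tag{7}$$

**Step 4: $m\le5$.** A special index has $m>27$, so here $\lambda=m/(m-1)$. Thus $\lambda Y_m$ takes $m$ equally spaced values from $-\pi$ to $\pi$.

By (7), $\mathbb E[\Theta(\varphi)-\varphi\Theta'(\varphi)]=1.42201\ldots$ Since $\eta\le\pi/15$, we have $\Psi(\pi+\eta)<0.8022$, $\Psi(\frac\pi2+\eta)<0.0016$ and $\Psi(\frac\pi3+\eta)=0$. Integrating cell by cell gives the following values.

| $m$ | $\mathbb E[\lambda Y_m\Theta'(\varphi)]$ | $2\,\mathbb E\Psi(\lambda Y_m+\eta)$ | $F$ |
|---|---|---|---|
| 2 | $-\frac\pi2-1$ | $<0.803$ | $<-0.34$ |
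| 3 | $-\frac\pi2-\frac12$ | $<0.535$ | $<-0.11$ |
| 4 | $-\frac\pi2-\frac13$ | $<0.402$ | $<-0.08$ |
| 5 | $-\frac{9\pi}{20}-\frac12\cos\frac\pi5$ | $<0.322$ | $<-0.07$ |

**Step 5: $m\ge6$.** Put $\varepsilon=\lambda-1>0$, $v=\varepsilon+\mu$ and $z=\lambda/m=m/\ell$.

On each cell, $Y_m$ is the mean of $\varphi$. So Jensen's inequality gives
$$2\,\mathbb E\Psi(\lambda Y_m+\eta)\le\frac1{\pi\lambda}\int_{-\infty}^{\pi+\pi v}\Psi=\frac1\lambda\Big(c+\big(\tfrac\pi2-1\big)v+\tfrac\pi2v^2+\tfrac{\pi^2}6v^3\Big).$$

The function $\Xi(\varphi)=\frac12\big(\pi^2/m^2-(\varphi-Y_m)^2\big)$ vanishes at the endpoints of the cells and has derivative $Y_m-\varphi$. Hence
$$\mathbb E[\Theta'(\varphi)(Y_m-\varphi)]=\mathbb E[-\Theta''(\varphi)\,\Xi(\varphi)]\le\frac{\pi^2}{2m^2}\cdot\frac1\pi .$$

Combining these two estimates with (7) and multiplying by $\lambda=1+\varepsilon$, we get
$$\lambda F\le-\varepsilon+\big(\tfrac\pi2-1\big)\mu+c\varepsilon^2+\pi\varepsilon\mu+\tfrac\pi2\mu^2+\tfrac{\pi^2}6(\varepsilon+\mu)^3+\tfrac\pi2z^2. \tag{8}$$

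*Suppose $m\ge18$.* For an index that is not special, $\varepsilon=z=1/(m-1)$ and $\mu\le1/(M-1)\le z$. For the special index, $\varepsilon=(\frac23+\frac9M)z\le z$ and $\mu\le z\le1/(M-1)$. In both cases $\varepsilon,\mu\le z\le1/17$, so the right side of (8) is at most
$$-\varepsilon+z\,(0.571+7.14\,z).$$
In the first case this is negative because $0.571+7.14/17=0.991$. In the second it is negative because $0.571<2/3$ and $7.14/(M-1)<9/M$.

*Suppose $6\le m\le17$.* Then $z=\varepsilon=1/(m-1)$. Let $G(\varepsilon,\mu)$ be the right side of (8) with $z=\varepsilon$. For nonnegative arguments it is convex in $\varepsilon$ and increasing in $\mu$. Evaluation gives
$$G(\tfrac15,\tfrac1{15})<-0.016,\qquad G(\tfrac1{11},\tfrac1{15})<-0.006,\qquad G(\tfrac1{17},\tfrac1{17})<-0.0005 .$$
If $m\le12$, then $\varepsilon\in[\frac1{11},\frac15]$ and $\mu\le\frac1{15}$. If $m\ge12$, then $M\ge12$, so $\varepsilon\in[\frac1{17},\frac1{11}]$ and $\mu\le\frac1{17}$. In both cases $G(\varepsilon,\mu)<0$. ∎

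**Corollary 4.** *If some summand has a deep stage, then $2g+\kappa<N$.*

*Proof.* Suppose $T\ge N$. If $M$ is the multiplicity of a summand with a deep stage, Lemma 1 gives $M\ge10$ and $T\ge M(M+5)$. Otherwise $M$ is the multiplicity of a summand without a deep stage, and a different summand has one. Then (M) and Lemma 1 give
$$T\ge 2g\ge M(M-1)+130>17M.$$
In both cases Proposition 3 gives $f(2\pi/T)<0$. This contradicts Lemma 2(c). ∎

## 5. Proof of Theorem A

If $k=1$, then (4) gives $\Delta_J=\Delta_{K_1}$. Assume $k\ge2$. We derive a contradiction.

Let $K=K_1$ have multiplicity $a$ and last stage $(p,q)$, so that $N=pq$ and $p\mid a$. Put
$$g'=g-g(K)\ge1,\qquad R'=R_{K_2}\diamond\cdots\diamond R_{K_k},\qquad W_n=R_J(n)-R_K(n-g').$$
By (1), $W_n=0$ for $n\le0$, and $W_{2g-n}=W_n$. Thus $W(t)=\sum W_nt^n$ is a polynomial, and
$$W(t)=\frac{t\,\big(\Delta_J(t)-t^{g'}\Delta_K(t)\big)}{(1-t)^2}. \tag{9}$$

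**Lemma 5.** *$W_n\ge W_{n-a}$ for all integers $n\le q$.*

*Proof.* We have $R_J(n)=\min_h\big(R'(h)+R_K(n-h)\big)$. Since $R_K$ has increments in $\{0,1\}$, we may restrict to $0\le h\le2g'$.

All elements of $S_K$ below $q$ are multiples of $p$, so no two of them are consecutive. For $n\le q$ and $0\le i\le g'$, it follows that
$$R_K(n-g'+i)-R_K(n-g'-i)\le i=R'(g'+i)-R'(g'-i).$$
So $h=g'-i$ gives a value no larger than $h=g'+i$ does. Therefore, for $n\le q$,
$$W_n=\min_{0\le h\le g'}\Big(R'(h)+\#\big(S_K\cap[n-g',\,n-h)\big)\Big).$$
Since $S_K+a\subset S_K$, each count for $n$ is at least the corresponding count for $n-a$. ∎

**An antipalindromic polynomial.** Define
$$B(t)=\frac{(1-t^q)(1-t^a)\,Q(t)\,W(t)}{1-t^{N}} .$$
We claim that $B$ is a polynomial. Let $\zeta^N=1$. If $\zeta^q=1$ or $\zeta^p=1$, then $(1-\zeta^q)(1-\zeta^a)=0$. Otherwise $\zeta$ is a root of $\Delta_{T(p,q)}$, and hence of $\Delta_K$. Then Lemma 2(a) and (9) give $Q(\zeta)W(\zeta)=0$. This proves the claim.

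Write $B=\sum B_nt^n$, and put $\delta=\deg Q$ and $e=2g+\delta+q+a-N$. The symmetries of the factors give $t^eB(1/t)=-B(t)$. That is,
$$B_n+B_{e-n}=0\qquad\text{for all }n\in\mathbb Z. \tag{10}$$

Since $t\mid W$ and $N>q$, we have $B\equiv Q\cdot(1-t^a)W \pmod{t^{q+1}}$. The polynomial $Q$ is monic with nonnegative coefficients, so Lemma 5 gives
$$B_n\ \ge\ W_{n-\delta}-W_{n-\delta-a}\ \ge\ 0\qquad\text{for all }n\le q. \tag{11}$$

**Choice of a coefficient.** Put $\Gamma=N-2g(K)$ and $\delta'=\delta-\delta(K)$. By Lemma 2(b), some summand has a deep stage. Corollary 4, Lemma 1 and $M\geq a$ give
$$2g'<\Gamma-\kappa,\qquad \kappa\ge\max(0,\,a/3-9),\qquad\Gamma\ge2a. \tag{12}$$
Lemma 1, applied to $K_2,\dots,K_k$, gives
$$\delta'=0\quad\text{or}\quad 5\delta'+55\le2g'. \tag{13}$$
The last stage of $K$ is not deep, so (2) gives $\delta(K)\le 2g(K)+a-1-(p-1)q=q-\Gamma+a-1$. Equivalently,
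$$q-\delta\ \ge\ \Gamma-a+1-\delta'. \tag{14}$$

Set
$$u=\max(1,\ 2g'-\Gamma+a).$$
By (12) we have $2g'<\Gamma$ and $g'+a<\Gamma$. Hence
$$1\le u\le\min(a,g'). \tag{15}$$

We claim that $u+\delta\le q$. By (14), it suffices to show that
$$\delta'\le\Gamma-a\qquad\text{and}\qquad 2g'+\delta'\le2\Gamma-2a .$$
The first inequality holds because $\delta'\le g'<\Gamma-a$. If $\delta'=0$, the second holds because $2g'<\Gamma\le2\Gamma-2a$. If $\delta'>0$, then (12) and (13) give
$$2g'+\delta'\le\tfrac65(2g')-11<\tfrac65\big(\Gamma-\tfrac a3+9\big)-11<\tfrac65\Gamma-\tfrac25a\le2\Gamma-2a .$$
This proves the claim.

Now take $n=u+\delta\le q$. By (11) and (15),
$$B_n\ge W_u-W_{u-a}=R_J(u)\ge1 .$$
Also $e-n=q+(2g'-\Gamma+a)-u\le q$, so (11) gives $B_{e-n}\ge0$. This contradicts (10), and Theorem A is proved. ∎

## 6. Proof of Theorem B

We combine signature jumps with Salem's construction [Sa]. The relation between pretzel knots and Salem numbers is due to Hironaka [Hi].

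For odd $q\ge7$, the knot $P_q=P(-2,3,q)$ has Alexander polynomial [Hi, Al]
$$\Delta_q(t)=1-t+(t^3-t^4+\dots+t^q)-t^{q+2}+t^{q+3}.$$
Put $A(x)=x^3-x-1$ and $A^*(x)=x^3A(1/x)=1-x^2-x^3$. Then
$$E_q(x):=(x-1)\Delta_q(-x)=x^{q+1}A(x)-A^*(x).$$

The polynomial $A$ has one real root $\beta\in(1,\frac32)$, and its other two roots lie in the open unit disc. Hence $x^{q+1}A/A^*$ maps the unit circle to itself with degree $q+2$. So $E_q$ has at least $q+2$ distinct roots on the circle.

We also have $E_q(1)=0$, $E_q'(1)=6-q<0$ and $E_q(\beta)>0$. Thus $E_q$ has a root $\alpha_q\in(1,\beta)$, and by symmetry $\alpha_q^{-1}$ is also a root. Since $\deg E_q=q+4$, we have found all the roots, and they are all simple.

Neither $\alpha_q\in(1,2)$ nor $\alpha_q+\alpha_q^{-1}\in(2,3)$ is an integer. So the algebraic integer $\alpha_q$ has a Galois conjugate $\omega_q$ other than $\alpha_q^{\pm1}$. This conjugate lies on the unit circle and is not a root of unity. For $q'\ne q$,
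$$E_{q'}(\alpha_q)=(\alpha_q^{q'+1}-\alpha_q^{q+1})A(\alpha_q)\neq0,$$
and so $E_{q'}(\omega_q)\ne0$.

Write $-\omega_q=e^{2\pi ix_q}$. By §2.3, the homomorphism $K\mapsto j_K(x_q)$ takes the value $\pm1$ on $P_q$. It vanishes on $P_{q'}$ for $q'\ne q$, and on every algebraic knot.

The $\omega_q$ are distinct, and each knot has only finitely many jumps. After adjusting signs, these homomorphisms therefore combine to give a homomorphism
$$\mathcal C/\mathcal A\longrightarrow\bigoplus_{q\ge7\text{ odd}}\mathbb Z$$
that sends the $P_q$ to the standard basis. This proves Theorem B. ∎
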